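\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathrm{N}}

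\begin{document}

\title[Non-commutative descent for $\GG_m$]{On non-commutative Iwasawa-theoretic descent for $\GG_m$:\\ a short proof of a theorem of Burns and Sano}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Sano have shown that, over any finite Galois extension of number fields and under a hypothesis of Gross--Kuz'min type, the equivariant Tamagawa Number Conjecture for $\GG_m$ follows from a higher rank main conjecture of non-commutative Iwasawa theory and a generalized Gross--Stark conjecture. We give a short proof of this theorem, with the same hypotheses and the same conclusion. After twisting by an irreducible character, the relevant complex becomes a square matrix over a discrete valuation ring, and its elementary divisors can be read off from the splitting of places. One diagonalization of this matrix then computes the derivative of the Rubin--Stark system, the Bockstein map and the descent of the determinant.
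\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and main result}
Let $E/K$ be a finite Galois extension of number fields. For $\GG_m$, the equivariant Tamagawa Number Conjecture of Burns and Flach \cite{BF} predicts that the leading terms at zero of the Artin $L$-series of $E/K$ define an integral basis of the determinant of a canonical complex. A standard way to study it is to descend from a main conjecture along a $\ZZ_p$-extension. The difficulty lies at the characters with trivial zeroes, about which the main conjecture says nothing directly.

For abelian $E/K$, Burns, Kurihara and Sano \cite{BKS2} showed that a conjectural formula for derivatives of Rubin--Stark elements supplies the missing information, provided that the coinvariants of a certain Iwasawa module are finite. Burns and Sano \cite[Th.~10.15]{BS} extended this to every Galois extension. The purpose of this note is to give a simpler proof of their result, which is stated below as Theorem \ref{main}.

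\subsubsection{The argument}
The proof in \cite{BS} works with non-commutative coefficients. It constructs a distinguished family of resolutions adapted to the places of $K$ (Prop.~8.2 there), and uses explicit formulas in reduced exterior powers (Props.~6.16 and 9.1) to express the derivative through Bockstein maps. Separately, it introduces non-commutative higher Fitting invariants and a notion of semisimplicity (Lem.~8.8 and Prop.~8.11), from which it deduces that the $\mathscr{L}$-invariant map is injective (Lems.~9.4 and 9.6).

We use none of these results. The main conjecture provides one basis of the determinant over the Iwasawa algebra, and so settles all questions of integrality. What remains is an equality of numbers at each character $\chi$, and to check it one may twist by $\chi$ and localize at the augmentation ideal. The complex then becomes a matrix over a discrete valuation ring with uniformizer $t$. Nakayama's Lemma shows that this matrix is equivalent to
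\[ \operatorname{diag}(0,\dots,0,\ t,\dots,t,\ 1,\dots,1), \]
with the entries $0$ and $t$ indexed by split places. In this form the derivative is visible and the Bockstein map is a coordinate projection. The derivative formula and the injectivity statement are therefore obtained together, from an arbitrary resolution and with no signs to compute.

The proof occupies \S\ref{proof section}. In \S\ref{complex section} and \S\ref{conj section} we fix notation and write out the conjectures of \cite{BS} one character at a time. Only definitions are taken from that article.

\subsubsection{Other connections}
The individual tools are known. Descent by means of Bockstein maps was used by Burns and Greither \cite{BG} and developed by Nekov\'a\v r \cite{Nek}. Twisting by an Artin representation in order to reach a commutative Iwasawa algebra is the device of Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV}. The closest precedent for our computation is that of Burns and Venjakob \cite[proof of Prop.~3.8]{BV}, who find leading terms of torsion complexes by splitting them into elementary complexes over the same localization. Sano \cite[\S2]{Sano} uses diagonal forms in a similar way to study derived Bockstein regulators. A presentation of the above shape, over a non-commutative ring, also occurs inside the proof of \cite[Prop.~8.11]{BS}, where it serves to control a Fitting invariant. Finally, Lemma \ref{rubin} is due to Rubin \cite[Prop.~5.2]{Rubin} in the abelian case and is \cite[Lem.~10.16]{BS} in general; we include its proof. Our contribution is the observation that, once the twist is made first, the diagonal form alone proves the whole theorem.

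\subsection{General notation}
We fix a prime $p$ and an isomorphism $\CC\cong\CC_p$, and read all conjectures relative to this isomorphism. Modules are left modules unless we say otherwise. For a character $\chi$ of a finite group, $\check\chi$ is the contragredient and $e_\chi$ the associated central idempotent. The trivial character is $\one$. `Almost all' means all but finitely many.

We write $\det W$ for the top exterior power of a vector space $W$. If $\dim W=a+b$ and $f:W\to\CC_p^b$ is linear, then contraction with the coordinates of $f$ is a map
\[ \iota_f:\det W\to{\bigwedge}^aW. \]
It vanishes unless $f$ is surjective. If $f$ is surjective, then $\iota_f$ is the isomorphism onto $\det(\ker f)$ given by
\begin{equation}\label{contraction}
\iota_f(u_1\wedge\dots\wedge u_{a+b})=u_1\wedge\dots\wedge u_a,
\end{equation}
for any basis of $W$ such that $u_1,\dots,u_a$ lie in $\ker f$ and $f(u_{a+1}),\dots,f(u_{a+b})$ is the standard basis of $\CC_p^b$.

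\section{Arithmetic complexes and zeta elements}\label{complex section}

We fix a finite Galois extension of number fields $E/K$ with group $G$, and a $\ZZ_p$-extension $K^\infty/K$ with group $\Gamma$. We set $L^\infty:=LK^\infty$ for each extension $L$ of $K$, and
\[ \G:=\Gal(E^\infty/K),\qquad \La:=\ZZ_p[[\G]]. \]
As the conjectures of \cite{BS} require, we also fix two disjoint finite sets $S$ and $T$ of places of $K$. The set $S$ contains the archimedean places, the $p$-adic places and the places that ramify in $E$. The set $T$ is such that no root of unity of order $p$ in $E^\infty$ is congruent to $1$ at all places above $T$.

Let $\Sigma_0$ be the set of places in $S$ that split completely in $E^\infty$, and set $r:=|\Sigma_0|$. We order $S$ so that $\Sigma_0$ comes first. Since $K^\infty/K$ is ramified, we can fix a place $v'\in S\setminus\Sigma_0$. For each $v\in S$ we fix a place $w_v$ of $E^\infty$ above $v$, with decomposition group $\G_v$.

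\subsection{The complexes}
Let $L$ be a finite Galois extension of $K$ in $E^\infty$, with group $\G_L$. We write $U_L$ for the $p$-completion of the group of $S$-units of $L$ that are congruent to $1$ above $T$; it is torsion-free. We write $A_L$ for the $p$-part of the $S$-class group of $L$, and $A^T_L$ for the $p$-part of the $S$-ray class group modulo the product of the places above $T$. For $\Pi\subseteq S$, let $Y_{L,\Pi}$ be the free $\ZZ_p$-module on the places of $L$ above $\Pi$, and $X_{L,\Pi}$ its submodule of elements of degree zero. For infinite $L$ the symbols $A_L$, $A_L^T$, $Y_{L,\Pi}$ and $X_{L,\Pi}$ denote inverse limits under norms and restriction of places.

The conjectures concern the $T$-modification $C_L$ of the complex
\[ \mathrm{RHom}_{\ZZ_p}(\mathrm{R}\Gamma_c(\co_{L,S},\ZZ_p),\ZZ_p)[-2]. \]
We need only the following standard facts, which are already needed to formulate the conjectures (see \cite[\S2]{BKS1}, \cite[\S2]{BKS2} and \cite[\S1.6]{FK}).
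\begin{itemize}
\item[(C1)] $C_L$ is acyclic outside degrees $0$ and $1$, one has $H^0(C_L)=U_L$, and there is an exact sequence $0\to A_L^T\to H^1(C_L)\to X_{L,S}\to0$.
\item[(C2)] The limit $C_\infty$ of the complexes $C_L$ is perfect over $\La$, and $\ZZ_p[\G_L]\otimes^{\mathrm{L}}_\La C_\infty\cong C_L$. The transition maps induce the norm on units and class groups, and restriction on places.
\end{itemize}

\begin{lemma}\label{resolution}
$C_\infty$ is represented by a complex $\La^d\xrightarrow{\phi}\La^d$ in degrees $0$ and $1$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $\Gal(E^\infty/E)$. It is central in $\G\subseteq G\times\Gamma$, the ring $\La$ is $(\sigma-1)$-adically complete, and $\La/(\sigma-1)=\ZZ_p[G]$. Hence a map of finitely generated projective $\La$-modules is split injective, or split surjective, as soon as its reduction modulo $\sigma-1$ is.

Represent $C_\infty$ by a bounded complex $Q$ of such modules, so that its reduction represents $C_E$. If the last non-zero term has degree greater than $1$, then the differential into it has surjective reduction. If the first non-zero term has negative degree, then the reduction of the differential out of it is injective and has torsion-free cokernel, because $U_E$ is torsion-free. This reduction is then split injective, since its $\ZZ_p$-dual is a surjection onto a projective $\ZZ_p[G]$-module. In either case we can shorten $Q$ by removing an acyclic direct summand.

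So we may assume that $Q$ lies in degrees $0$ and $1$. By Dirichlet's unit theorem the reductions of $Q^0$ and $Q^1$ have the same character. Projective $\ZZ_p[G]$-lattices with the same character are isomorphic (Swan's theorem, \cite[Th.~(32.1)]{CR}), and so $Q^0\cong Q^1$. Now add a complex $Q'\xrightarrow{1}Q'$ for which $Q^1\oplus Q'$ is free.
\end{proof}

We call such a complex $P$, with its standard bases and its isomorphism to $C_\infty$, a \emph{based resolution}. We write $P_L$ and $\phi_L$ for the base changes to $\ZZ_p[[\Gal(L/K)]]$. By passing to limits in (C1) one has, for finite or infinite $L$, an exact sequence
\begin{equation}\label{selmer}
0\to A_L^T\to\cok(\phi_L)\to X_{L,S}\to0.
\end{equation}

\subsection{Zeta elements and Rubin--Stark elements}
Let $\eta$ be an irreducible character of $\G$ that factors through $\G_L$ for a finite $L$, and let $n$ be its degree. A matrix representation with character $\eta$ makes the space $\CC_p^n$ of row vectors into a right $\La$-module. For a $\La$-module $M$ we set
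\[ M^\eta:=\CC_p^n\otimes_\La M. \]
This functor is exact on $\ZZ_p[\G_L]$-modules. Set $U^\eta:=U_L^\eta$ and $X^\eta:=X_{L,S}^\eta$. The Dirichlet regulator $u\mapsto-\sum_w\log|u|_w\cdot w$ induces an isomorphism $R^\eta:U^\eta\to X^\eta$. These objects do not depend on $L$, since the regulator carries the norm to restriction of places.

The $S$-truncated $T$-modified Artin series $L_{S,T}(\check\eta,s)$ vanishes at $s=0$ to order $\dim X^\eta$ (see \cite[Ch.~I, Prop.~3.4]{Tate}). With $L^*_{S,T}(\check\eta,0)$ denoting its leading coefficient, the $\eta$-component of the \emph{zeta element} is the isomorphism
\[ z^\eta:=L^*_{S,T}(\check\eta,0)\cdot\det(R^\eta)^{-1}:\ \det X^\eta\to\det U^\eta. \]

A based resolution $P$ gives a second isomorphism $\delta_P^\eta$ between these lines. Set $N:=dn$ and consider the exact sequence
\[ 0\to U^\eta\to\CC_p^N\xrightarrow{\phi^\eta}\CC_p^N\to X^\eta\to0. \]
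Choose bases $(x_i)$ and $(y_i)$ of the source and target of $\phi^\eta$ such that $x_1,\dots,x_m$ is a basis of $U^\eta$ and $\phi^\eta(x_i)=y_i$ for $i>m$. Then $y_1,\dots,y_m$ project to a basis of $X^\eta$, and we set
\begin{equation}\label{delta}
\delta_P^\eta(y_1\wedge\dots\wedge y_m):=\frac{\det(y_1,\dots,y_N)}{\det(x_1,\dots,x_N)}\cdot x_1\wedge\dots\wedge x_m.
\end{equation}
This is the usual passage to cohomology, normalized as in \cite{BKS2} and \cite{BS}, applied to the standard basis of the determinant of $P^\eta$. It does not depend on the chosen bases $(x_i)$ and $(y_i)$.

Suppose now that every place in a proper subset $\Sigma$ of $S$ splits completely in $L$. The places $w_v$ identify $Y_{L,\Sigma}^\eta$ with $\CC_p^{|\Sigma|n}$, and the projection $X^\eta\to Y_{L,\Sigma}^\eta$ is surjective. We say that $\eta$ is \emph{$\Sigma$-minimal} if this projection is bijective. In that case we write $w_\Sigma\in\det X^\eta$ for the exterior product of the preimages of the standard basis vectors. The $\eta$-component of the \emph{Rubin--Stark element} of \cite[Def.~6.5]{BS} is then
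\[ \varepsilon^\eta_{S,\Sigma}:=z^\eta(w_\Sigma)\in{\bigwedge}^{|\Sigma|n}U^\eta, \]
and it is zero if $\eta$ is not $\Sigma$-minimal. The definitions of $z^\eta$ and $\varepsilon^\eta_{S,\Sigma}$ do not involve $P$. They apply equally to any smaller set $S$ that contains the archimedean places and the places that ramify in $L$.

\section{Review of the conjectures}\label{conj section}

\subsection{The equivariant Tamagawa Number Conjecture}\label{etnc section}
Let $e$ be a central idempotent of $\QQ_p[G]$, and let $\chi$ run over the irreducible characters of $G$ with $e_\chi e\neq0$. In the formulation of \cite[\S10.1]{BS}, the conjecture for the pair $(h^0(\Spec E),\ZZ_p[G]e)$ says that $(z^\chi)_\chi$ is a `primitive basis' of the reduced determinant of $\ZZ_p[G]e\otimes^{\mathrm{L}}_{\ZZ_p[G]}C_E$. This means that it arises from a choice of bases in a free resolution of that complex. The conjecture therefore holds if there is a based resolution $P$ with
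\begin{equation}\label{etnc}
\delta_P^\chi=z^\chi\quad\text{for all $\chi$ with $e_\chi e\neq0$.}
\end{equation}

The formulation in relative $K$-theory follows from (\ref{etnc}) just as directly. Let $\tau$ be an automorphism of $\CC_p[G]^d$ that lifts the regulator on the kernel of $\phi_E$ and equals $\phi_E$ on a complement. The refined Euler characteristic of $C_E$ is the image of $\tau$ under the boundary map to relative $K_0$. By (\ref{delta}), the $\chi$-component of the reduced norm $\Nrd(\tau)$ is $\det(R^\chi)\circ\delta_P^\chi$. So (\ref{etnc}) says that $e\Nrd(\tau)$ is the leading term $\sum_\chi L^*_{S,T}(\check\chi,0)e_\chi$.

\subsection{The main conjecture}
The Higher Rank Non-commutative Main Conjecture for $E^\infty/K$, $S$ and $T$ is \cite[Conj.~7.4]{BS}. It says that the orbit of the Rubin--Stark system $(\varepsilon^\eta_{S,\Sigma_0})_\eta$ under the reduced norms of $K_1(\La)$ is the image, under a canonical map $\Theta$, of the set of primitive bases of the reduced determinant of $C_\infty$. In particular, the system itself is the image of a primitive basis.

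By definition \cite[Def.~7.2]{BS}, a primitive basis arises from a choice of bases in any given free resolution, and we take the resolution of Lemma \ref{resolution}. Also by definition \cite[\S6.3]{BS}, the map $\Theta$ sends the primitive basis given by $P$ to the family whose component at each $\Sigma_0$-minimal $\eta$ is $\delta_P^\eta(w_{\Sigma_0})$. Hence the main conjecture provides a based resolution $P$ such that
\begin{equation}\label{mc}
\delta_P^\eta(w_{\Sigma_0})=\varepsilon^\eta_{S,\Sigma_0}\quad\text{for every $\Sigma_0$-minimal character $\eta$ of $\G$.}
\end{equation}
This is all that we shall use.

\subsection{The Generalized Gross--Stark Conjecture}\label{ggs section}
Fix an irreducible character $\chi$ of $G$, of degree $n$. Let $F$ be the fixed field of $\ker\chi$ in $E$, and $\gamma$ a topological generator of $\Gal(F^\infty/F)$. Let $\Sigma$ be the set of places in $S\setminus\{v'\}$ that split completely in $F$, and set
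\[ \Sigma':=\Sigma\setminus\Sigma_0,\qquad a:=rn,\qquad b:=|\Sigma'|n,\qquad N:=dn. \]
We impose conditions (i)--(iii) of \cite[Hyp.~10.12]{BS}, which read as follows.

\begin{hypothesis}\label{hyp}\
\begin{itemize}
\item[(i)] The places in $S$ that split completely in $F^\infty$ are those in $\Sigma_0$, and $\Sigma'$ contains no archimedean place.
\item[(ii)] $X^\chi_{F,S\setminus\Sigma}=0$. Equivalently, $\chi$ is $\Sigma$-minimal.
\item[(iii)] $\bigl(A_{F^\infty}/(\gamma-1)A_{F^\infty}\bigr)^\chi=0$.
\end{itemize}
\end{hypothesis}

\subsubsection{Twisting}
Realize $\chi$ by a representation $\rho:G\to\mathrm{GL}_n(\co)$, where $\co$ is the valuation ring of a finite extension $k$ of $\QQ_p$ in $\CC_p$. Let $\D$ be the localization of $\co[[\Gamma]]$ at its augmentation ideal. This is a discrete valuation ring with residue field $k$, and $g-1$ is a uniformizer for every $g\neq1$ in $\Gamma$. In particular, if we identify $\gamma$ with its image in $\Gamma$, then
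\[ t:=\gamma-1 \]
is a uniformizer.

From now on $\psi$ denotes a character of $\Gamma$ of finite order, and we realize $\chi\psi$ by $\rho\otimes\psi$. By the Weierstrass Preparation Theorem, an element $f$ of $\D$ has a value $f(\psi)$ at almost all $\psi$, and these values are almost all non-zero if $f\neq0$. We abbreviate $f(\one)$ to $\bar f$, and use the same notation for vectors.

Let $V$ be the module $\D^n$ of row vectors, on which $g\in\G$ acts from the right as $\rho(g)$ multiplied by the image of $g$ in $\Gamma$. This action factors through $\Gal(F^\infty/K)$. For a finitely generated $\La$-module $M$ we set
\[ M^\natural:=V\otimes_\La M=\D\otimes_{\co[[\Gamma]]}(\co^n\otimes_{\ZZ_p}M)_H, \]
where $H:=\Gal(E^\infty/K^\infty)$ and $g$ acts on $x\otimes m$ by $x\rho(g)^{-1}\otimes gm$. Since $H$ is finite and $p$ is invertible in $\D$, the functor $M\mapsto M^\natural$ is exact. One has $\CC_p\otimes_k(M^\natural/tM^\natural)=M^\chi$. The map $\phi^\natural:\D^N\to\D^N$ is a matrix over $\co[[\Gamma]]$, and its value at $\psi$ is $\phi^{\chi\psi}$.

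\subsubsection{The derivative}

\begin{definition}\label{derivative}
Suppose that an element $\xi$ of $\bigwedge^a_\D\D^N$ satisfies
\[ \varepsilon^{\chi\psi}_{S,\Sigma_0}=t(\psi)^b\cdot\xi(\psi)\quad\text{in }{\bigwedge}^a\CC_p^N \]
for almost all $\psi$. Then $\xi$ is unique, and the \emph{derivative at $\chi$} of the Rubin--Stark system is $\partial^\chi:=\bar\xi$.
\end{definition}

We shall see that, under (\ref{mc}), the element $\xi$ exists and $\partial^\chi$ lies in $\bigwedge^aU^\chi$.

\begin{remark}
Under the main conjecture, $\partial^\chi$ is the $\chi$-component of the derivative of \cite[Def.~9.3]{BS}. There one writes the Rubin--Stark system of $F^\infty/K$ as $\Nrd(\gamma-1)^{|\Sigma'|}\cdot y(\gamma)$ and projects $y(\gamma)$ to the level of $F$. The first factor has component $t(\psi)^b$ at $\chi\psi$. The element $y(\gamma)$ used in \cite[Th.~10.15]{BS} is integral: its coordinates at $\chi\psi$ are minors of the twist of a fixed matrix over the Iwasawa algebra, multiplied by the reduced norm of a fixed element of $K_1$. They are thus the values of an element $\xi$ as above.

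The choice of resolution does not matter. Two resolutions over $F^\infty$ are related by a homotopy equivalence that induces the identity on each $U^{\chi\psi}$, and by uniqueness it carries one element $\xi$ to the other.
\end{remark}

\subsubsection{The $\mathscr{L}$-invariant map}
There are two natural maps
\[ \ord,\ \beta:\ U^\chi\to Y^\chi_{F,\Sigma'}=\CC_p^b. \]
The first is induced by $u\mapsto\sum_w\ord_w(u)\cdot w$, where $w$ runs over the places of $F$ above $\Sigma'$. It is surjective because the class group is finite. Its kernel is the $\chi$-component $U'$ of the group of $(S\setminus\Sigma')$-units of $F$.

The second is the Bockstein map. It is induced by the connecting homomorphism of
\[ 0\to P_{F^\infty}\xrightarrow{\gamma-1}P_{F^\infty}\to P_F\to0, \]
followed by the projection from $\cok(\phi_{F^\infty})$ to $Y_{F,\Sigma'}$. Since $\gamma-1$ acts on $V$ as $t$, this means that
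\begin{equation}\label{bock}
\text{if }\phi^\natural(x)=ty,\text{ then $\beta(\bar x)$ is the image of $\bar y$ in }Y^\chi_{F,\Sigma'}.
\end{equation}

The $\chi$-component of the map in \cite[Def.~9.5]{BS} is
\[ \mathscr{L}:=\iota_\beta\circ\iota_{\ord}^{-1}:\ \det U'\to{\bigwedge}^aU^\chi. \]
(A different sign convention for contraction changes both factors by the same sign.) The $\chi$-component of \cite[Conj.~9.7]{BS}, for the data $F^\infty/K$, $F$, $S$ and $T$, is the following statement. It is condition (iv) of \cite[Hyp.~10.12]{BS}.

\begin{conjecture}[Generalized Gross--Stark Conjecture at $\chi$]\label{ggs}
One has
\[ \partial^\chi=\mathscr{L}(\varepsilon^\chi_{S\setminus\Sigma',\Sigma_0}). \]
\end{conjecture}

\section{The descent theorem}\label{proof section}

\subsection{Statement of the main result}

\begin{theorem}[Burns--Sano]\label{main}
Assume the Higher Rank Non-commutative Main Conjecture for $E^\infty/K$, $S$ and $T$. Let $e$ be a central idempotent of $\QQ_p[G]$ such that Hypothesis \ref{hyp} and Conjecture \ref{ggs} hold for every irreducible character $\chi$ with $e_\chi e\neq0$. Then the equivariant Tamagawa Number Conjecture holds for $(h^0(\Spec E),\ZZ_p[G]e)$.
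\end{theorem}

The idempotent $e_E^*$ of \cite[Th.~10.15]{BS} is the sum of $e_\chi$ over all characters that satisfy these conditions, so that result is the case $e=e_E^*$.

\subsection{The proof of Theorem \ref{main}}
We fix a based resolution $P$ that satisfies (\ref{mc}); it does not depend on $\chi$. By \S\ref{etnc section} it is enough to prove that $\delta_P^\chi=z^\chi$ for each $\chi$ that satisfies Hypothesis \ref{hyp} and Conjecture \ref{ggs}. We fix such a $\chi$ and use the notation of \S\ref{ggs section}.

\subsubsection{}
We first find the elementary divisors of $\phi^\natural$.

\begin{lemma}\label{cokernel}
Projection to the places above $\Sigma$ induces an isomorphism
\[ \cok(\phi^\natural)\xrightarrow{\ \sim\ }Y^\natural_{F^\infty,\Sigma_0}\oplus Y^\natural_{F^\infty,\Sigma'}=\D^a\oplus k^b. \]
\end{lemma}

\begin{proof}
For each $v$ in $S$, the place $w_v$ identifies $Y^\natural_{F^\infty,\{v\}}$ with the module of coinvariants $V_{\G_v}$. If $v\in\Sigma_0$, this is $V=\D^n$. If $v\in\Sigma'$, then $\rho$ is trivial on $\G_v$, and by Hypothesis \ref{hyp}(i) the image of $\G_v$ in $\Gamma$ is non-trivial. So $V_{\G_v}=V/tV=k^n$. This gives the displayed equality.

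By (\ref{selmer}), the map $\cok(\phi_{F^\infty})\to Y_{F^\infty,\Sigma}$ is surjective and its kernel is an extension of $X_{F^\infty,S\setminus\Sigma}$ by $A^T_{F^\infty}$. Since twisting is exact, it suffices to show that both of these modules have zero twist.

By exactness again, $X^\natural_{F^\infty,S\setminus\Sigma}$ is the kernel of the sum map $\bigoplus_{v\in S\setminus\Sigma}V_{\G_v}\to V_\G$. If $\chi\neq\one$, then Hypothesis \ref{hyp}(ii) gives $Y^\chi_{F,S\setminus\Sigma}=0$, and so each of these modules $V_{\G_v}$ vanishes by Nakayama's Lemma. If $\chi=\one$, then $F=K$ and $S\setminus\Sigma=\{v'\}$. The place $v'$ does not split completely in $K^\infty$, by Hypothesis \ref{hyp}(i), and so the sum map is the identity of $k$. In both cases the kernel is zero.

The kernel of the surjection $A^T_{F^\infty}\to A_{F^\infty}$ is a quotient of $B:=\varprojlim_LB_L$. Here $L$ runs over the finite layers of $F^\infty/F$, and $B_L$ is the $p$-part of the product of the multiplicative groups of the residue fields of $L$ above $T$. As $T$ is unramified in $F^\infty$, the norm identifies $B_L/(\gamma-1)B_L$ with $B_F$. Hence $B/(\gamma-1)B=B_F$ is finite. Hypothesis \ref{hyp}(iii) therefore gives $(A^T_{F^\infty})^\chi=0$, and $(A^T_{F^\infty})^\natural=0$ by Nakayama's Lemma.
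\end{proof}

\subsubsection{}
The next result is the whole of the descent computation.

\begin{proposition}\label{key}
The map $\iota_\beta$ is injective, the derivative $\partial^\chi$ exists, and
\[ \partial^\chi=\iota_\beta\bigl(\delta_P^\chi(w_\Sigma)\bigr). \]
\end{proposition}

\begin{proof}
By Lemma \ref{cokernel} the projection $\pi:\D^N\to\D^a\oplus k^b$ is surjective with kernel $\im(\phi^\natural)$. Lift the standard generators of its target to $y_1,\dots,y_{a+b}$. These are linearly independent modulo $t$, so they extend to a basis $y_1,\dots,y_N$ of $\D^N$. After subtracting linear combinations of the first $a+b$ vectors from the others, we may assume that $\pi(y_i)=0$ for $i>a+b$. Then $\im(\phi^\natural)$ is free on
\[ ty_{a+1},\dots,ty_{a+b},\ y_{a+b+1},\dots,y_N. \]
Let $x_{a+1},\dots,x_N$ be preimages of these elements and $x_1,\dots,x_a$ a basis of $\ker(\phi^\natural)$. Then $(x_i)$ is a basis of $\D^N$ and
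\begin{equation}\label{diagonal}
\phi^\natural(x_i)=\begin{cases}0,&\text{if } i\le a,\\ ty_i,&\text{if } a<i\le a+b,\\ y_i,&\text{if } i>a+b.\end{cases}
\end{equation}
Set $\mu:=\det(y_1,\dots,y_N)/\det(x_1,\dots,x_N)\in\D^\times$. We evaluate (\ref{diagonal}) twice.

For almost all $\psi$, the families $(x_i(\psi))$ and $(y_i(\psi))$ are bases of $\CC_p^N$ and $t(\psi)\neq0$. For such $\psi$, the space $U^{\chi\psi}$ has basis $x_1(\psi),\dots,x_a(\psi)$, and $X^{\chi\psi}$ has basis $y_1(\psi),\dots,y_a(\psi)$. The latter vectors project to the standard basis at the places in $\Sigma_0$, because the first component of $\pi$ is the twist of the projection $\La^d\to Y_{E^\infty,\Sigma_0}=\La^r$. So $\chi\psi$ is $\Sigma_0$-minimal and $w_{\Sigma_0}=y_1(\psi)\wedge\dots\wedge y_a(\psi)$. We now apply (\ref{mc}), and then (\ref{delta}) with $y_i$ replaced by $ty_i$ for $a<i\le a+b$, to obtain
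\[ \varepsilon^{\chi\psi}_{S,\Sigma_0}=\delta_P^{\chi\psi}(w_{\Sigma_0})=t(\psi)^b\cdot(\mu\cdot x_1\wedge\dots\wedge x_a)(\psi). \]
By Definition \ref{derivative} this says that the derivative exists and that
\begin{equation}\label{generic}
\partial^\chi=\bar\mu\cdot\bar x_1\wedge\dots\wedge\bar x_a.
\end{equation}

At $\psi=\one$ one has $\bar t=0$. So $U^\chi$ has basis $\bar x_1,\dots,\bar x_{a+b}$ and $w_\Sigma=\bar y_1\wedge\dots\wedge\bar y_{a+b}$, and (\ref{delta}) gives
\begin{equation}\label{special}
\delta_P^\chi(w_\Sigma)=\bar\mu\cdot\bar x_1\wedge\dots\wedge\bar x_{a+b}.
\end{equation}
By (\ref{bock}) and (\ref{diagonal}), the map $\beta$ kills $\bar x_1,\dots,\bar x_a$ and sends $\bar x_{a+1},\dots,\bar x_{a+b}$ to the standard basis of $\CC_p^b$. By (\ref{contraction}), therefore, $\iota_\beta$ is injective and sends (\ref{special}) to (\ref{generic}).
\end{proof}

\subsubsection{}
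It remains to remove the places in $\Sigma'$ from the statement of Conjecture \ref{ggs}.

\begin{lemma}\label{rubin}
One has $\iota_{\ord}\bigl(z^\chi(w_\Sigma)\bigr)=\varepsilon^\chi_{S\setminus\Sigma',\Sigma_0}$.
\end{lemma}

\begin{proof}
Set $S':=S\setminus\Sigma'$. Since $S'\setminus\Sigma_0=S\setminus\Sigma$, Hypothesis \ref{hyp}(ii) identifies $X^\chi$ with $\CC_p^{a+b}$ and $X^\chi_{F,S'}$ with $\CC_p^a$. Choose a basis $u_1,\dots,u_{a+b}$ of $U^\chi$ as in (\ref{contraction}) for the map $\ord$. Let $M$ be the matrix of $R^\chi$ in this basis, and $M'$ the matrix of the $S'$-regulator in the basis $u_1,\dots,u_a$ of $U'$. Then
\begin{align*}
z^\chi(w_\Sigma)&=L^*_{S,T}(\check\chi,0)\det(M)^{-1}\cdot u_1\wedge\dots\wedge u_{a+b},\\
\varepsilon^\chi_{S',\Sigma_0}&=L^*_{S',T}(\check\chi,0)\det(M')^{-1}\cdot u_1\wedge\dots\wedge u_a,
\end{align*}
and we must show that the two scalars agree.

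Set $\ell:=\prod_{v\in\Sigma'}\log(\N v)^n$. For each place $w$ of $F$ above $v\in\Sigma'$ one has $-\log|u|_w=\log(\N v)\ord_w(u)$. Hence $M$ is block triangular and $\det(M)=\ell\det(M')$. On the other hand,
\[ L_{S,T}(\check\chi,s)=L_{S',T}(\check\chi,s)\prod_{v\in\Sigma'}(1-\N v^{-s})^n, \]
and so $L^*_{S,T}(\check\chi,0)=\ell\cdot L^*_{S',T}(\check\chi,0)$.
\end{proof}

Proposition \ref{key}, Conjecture \ref{ggs} and Lemma \ref{rubin} now give, in turn,
\[ \iota_\beta\bigl(\delta_P^\chi(w_\Sigma)\bigr)=\partial^\chi=\mathscr{L}(\varepsilon^\chi_{S\setminus\Sigma',\Sigma_0})=\iota_\beta\bigl(z^\chi(w_\Sigma)\bigr). \]
Since $\iota_\beta$ is injective and $w_\Sigma$ spans $\det X^\chi$, we conclude that $\delta_P^\chi=z^\chi$. This proves (\ref{etnc}), and hence Theorem \ref{main}.\qed

\begin{remark}
Conjecture \ref{ggs} was used only for the middle equality in the last display. Given (\ref{mc}) and Hypothesis \ref{hyp}, it is therefore equivalent to the equality $\delta_P^\chi=z^\chi$.
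\end{remark}

\end{document}
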